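\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[The sharp threshold for stationary particle systems]{Mean-field limit of stationary signed particle systems in any dimension: the sharp singularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

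\begin{document}

\begin{abstract}
Peszek and Rodiac proved that mean-field limits of equilibria of signed Coulomb charges in the plane are critical points of the continuum energy. We extend their theorem to every dimension and to every pair force bounded by a non-increasing function $k$ of the distance with $\int_0^1 rk(r)\dd r<\infty$. This covers the Riesz interactions $|x|^{-s}$ with $s<1$, and it requires neither an energy bound nor a hypothesis on the limit. The exponent is sharp: for each $1\le s<d$ we construct equilibria of identical charges in a quadratic trap, with bounded energy, whose limit is not critical. In particular, the planar theorem fails for the Coulomb interaction in every dimension $d\geq3$. Stability prevents this failure. In every dimension, stable Coulomb equilibria with charges of arbitrary signs converge, under an energy bound, to stable critical points. The same holds for all $0\le s<d$ if $d\le 6$ or if the charges are positive.
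\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\dots,x_N$ be distinct points of $\R^d$ carrying real charges $m_1,\dots,m_N$, normalised by $\sum_i|m_i|=1$. Both points and charges may depend on $N$. We are interested in the behaviour, as $N\to\infty$, of solutions to
\begin{equation}\label{eq:crit}
\sum_{j\ne i}m_j\nabla W(x_i-x_j)+\nabla V(x_i)=0,\qquad i=1,\dots,N,
\end{equation}
where $W$ is a singular interaction and $V$ is an external potential. Such configurations are critical points of
\[
\cH_N=\frac12\sum_{i\neq j}m_im_jW(x_i-x_j)+\sum_i m_iV(x_i).
\]
The question is whether a limit $\mu$ of the empirical measures $\mu_N:=\sum_im_i\delta_{x_i}$ must be a critical point of
\[
\cH(\mu)=\frac12\iint W(x-y)\dd\mu(x)\dd\mu(y)+\int V\dd\mu .
\]
The model interactions are the Riesz kernels
\[
g_0(z)=-\log|z|,\qquad g_s(z)=|z|^{-s}\quad(0<s<d).
\]
The Coulomb case is $s=d-2$, for which $-\Delta g_{d-2}=c_d\delta_0$.

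Peszek and Rodiac \cite{PR} answered the question positively for the Coulomb interaction in dimension $2$. They left open both the Coulomb interaction in dimension $d\ge3$ and the Riesz interactions with $s>0$, see \cite[Section 8]{PR}. We settle both problems by showing that
\begin{center}
\emph{for the kernel $g_s$, criticality always passes to the limit if and only if $s<1$,}\\[3pt]
\emph{for the Coulomb kernel, stable criticality passes to the limit in every dimension.}
\end{center}

Our standing assumptions are as follows. We take $V\in C^1(\R^d)$ and an even function $W\in C^1(\R^d\setminus\{0\})$ such that
\begin{equation}\label{eq:k}
|\nabla W(z)|\le k(|z|)\quad\text{for some non-increasing }k:(0,\infty)\to(0,\infty).
\end{equation}
Whenever stability is discussed, we also assume that $V$ and $W$ are $C^2$ on their domains and that
\begin{equation}\label{eq:k2}
\min(1,|z|)\,|D^2W(z)|\le k(|z|).
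\end{equation}
We say that $W$ is of \emph{Riesz type $s$} if $W=g_s+F$, where $F\in C^1(\R^d)$ is even with bounded gradient (and with bounded continuous Hessian when stability is discussed). In that case we take $k(r)=C(1+r^{-s-1})$.

Finally, we assume that $(|\mu_N|)_N$ is tight and that $\mu_N\to\mu$ narrowly. By Prokhorov's theorem, the second property follows from the first along a subsequence.

\subsection{Previous results}

For minimisers with equal charges, the limit is described by $\Gamma$-convergence, see \cite{CPT} for general kernels. For the evolution problem, mean-field limits with Coulomb and Riesz singularities are obtained in \cite{Serfaty,NRS,NS}. These are stability estimates around a regular solution of the limit equation, so they do not identify the possibly singular limit of an arbitrary sequence of equilibria.

For planar point vortices of one sign, the passage to the limit is due to Schochet \cite{Sch96}, after Delort \cite{Delort}. DiPerna and Majda \cite{DM} discovered that no sign condition is needed for the steady Euler equations in the plane, because concentrations cancel; see also \cite{Sch95}, and the work of Sandier and Serfaty \cite[Chapter 13]{SS} on Ginzburg--Landau vortices.

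The closest work is \cite{PR}, where $d=2$, $W=g_0+F$ and the charges are signed. It shows that the stress-energy tensor of $\mu$ is divergence-free in finite part \cite[Theorem 1.3]{PR}, and that a symmetrised equation holds if $\mu$ has no atoms \cite[Theorem 1.7]{PR}. The authors note that the second argument extends to anisotropic forces of size $|z|^{-1}$, again for non-atomic limits. They also pass to the limit in a pairwise stability condition, for non-negative charges and non-atomic $\mu$, and obtain the second-order condition without its $V$ term \cite[Theorem 1.10]{PR}.

More recently, Rosenzweig, Slep\v cev and Wang \cite{RSW} passed from discrete critical points to pointwise critical measures for equal charges and the continuous kernels $-|z|^q$, $0<q<2$, under a non-concentration hypothesis if $q<1$. Garc\'ia-Azpeitia and Hudson \cite{GH} studied planar logarithmic equilibria carried by curves, and their instability. We know of no earlier result on limits of general equilibria when $d\geq2$ and the singularity is stronger than logarithmic, even for equal charges.

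\subsection{Statement of the results}

Let $\Delta$ be the diagonal of $\R^d\times\R^d$. A finite signed measure $\mu$ is called \emph{admissible} if
\[
\iint_{(K\times K)\setminus\Delta}|x-y|\,k(|x-y|)\dd|\mu|(x)\dd|\mu|(y)<\infty\quad\text{for all compact }K.
\]
For Riesz type $0$, every finite measure is admissible. If $\mu$ is admissible and $\varphi$ is a compactly supported Lipschitz vector field, the first and second variations
\begin{align*}
\delta\cH(\mu)[\varphi]&:=\frac12\iint_{\Delta^c}\nabla W(x-y)\cdot(\varphi(x)-\varphi(y))\dd\mu\dd\mu+\int\nabla V\cdot\varphi\dd\mu,\\
\delta^2\cH(\mu)[\varphi]&:=\frac12\iint_{\Delta^c}(\varphi(x)-\varphi(y))^TD^2W(x-y)(\varphi(x)-\varphi(y))\dd\mu\dd\mu+\int\varphi^TD^2V\varphi\dd\mu
\end{align*}
converge absolutely. To deal with arbitrary measures, we use instead the resultant of the forces on a bounded set $U$, which up to sign is
\[
\Phi_\mu(U):=\iint_{U\times U^c}\nabla W(x-y)\dd\mu(x)\dd\mu(y)+\int_U\nabla V\dd\mu .
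\]

In the Coulomb case $W=g+F$, $g=g_{d-2}$, we also recall the formulation of \cite{PR}. Put $[X,Y]:=X\otimes Y+Y\otimes X-(X\cdot Y)\mathrm{Id}$ and
\[
T_\mu:=[\nabla g*\mu,\nabla g*\mu]-R,\qquad\text{where }R\in L^1_\loc,\quad \dive R=2c_d(\nabla F*\mu+\nabla V)\mu .
\]
Our statements hold for every choice of $R$. A vector field $X$ is \emph{divergence-free in finite part} \cite{SS,PR} if there are sets $E_\delta$, $\delta>0$, with the following properties. For every compact $K$ we have $X\in L^1(K\setminus E_\delta)$, and the one-dimensional Hausdorff content of $K\cap E_\delta$ tends to $0$ with $\delta$. Moreover,\footnote{In \cite{PR}, integrability is stated globally but verified on compact sets. Also, $R$ appears there with the opposite sign. Our sign is dictated by the identity $\dive[\nabla h,\nabla h]=-2c_d\mu\nabla h$ for smooth $h=g*\mu$.}
\[
\int_{\R^d\setminus\zeta^{-1}(\zeta(E_\delta))}X\cdot\nabla\zeta\dd x=0\qquad\text{for all }\zeta\in C_c^\infty(\R^d),\ \delta>0 .
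\]

\begin{definition}[Criticality conditions]
A finite signed measure $\mu$ is critical for $\cH$ in the
\begin{enumerate}
\item \textbf{flux formulation} if, for every compactly supported Lipschitz $\zeta:\R^d\to\R$ and almost every $t>0$, the integrals defining $\Phi_\mu(\{\zeta>t\})$ converge absolutely and $\Phi_\mu(\{\zeta>t\})=0$;
\item \textbf{vorticity formulation} if $\mu$ is admissible and $\delta\cH(\mu)[\varphi]=0$ for all $\varphi\in C_c^\infty(\R^d;\R^d)$;
\item \textbf{weak velocity formulation}, in the Coulomb case, if every row of $T_\mu$ is divergence-free in finite part.
\end{enumerate}
\end{definition}

The first two notions agree for admissible measures, see Proposition \ref{prop:vort}. Our main result is the following.

\begin{theorem}[Criticality of the limit]\label{th:main}
Let $d\ge1$ and suppose that
\begin{equation}\label{eq:dini}
\int_0^1r\,k(r)\dd r<\infty,
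\end{equation}
as is the case for Riesz type $s<1$. Let $\mu$ be the limit of the empirical measures of solutions to \eqref{eq:crit}, with charges of arbitrary signs and sizes.

\textbf{Part A.} The measure $\mu$ is critical in the flux formulation.

\textbf{Part B.} If $\mu$ is admissible, it is critical in the vorticity formulation.

\textbf{Part C.} If $d=2$ and $W$ is of Riesz type $0$, then $\mu$ is critical in the weak velocity formulation.
\end{theorem}

Part C is the conclusion of \cite[Theorem 1.3, Part B]{PR}. We deduce it from Part A in order to show that Part A extends that theorem. In the same planar setting, Part B removes the assumption that $\mu$ has no atoms from \cite[Theorem 1.7]{PR}.

For Riesz type $s$, the limit is admissible whenever
\begin{equation}\label{eq:E}
\sup_N\iint_{(K\times K)\setminus\Delta}|x-y|^{-s}\dd|\mu_N|\dd|\mu_N|<\infty\quad\text{for all compact }K.
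\end{equation}
This condition is automatic for $s=0$. For $s>0$ it is a local form of the energy bound assumed in \cite{PR}.

Our second result shows that Theorem \ref{th:main} covers exactly the right range of Riesz kernels.

\begin{theorem}[Loss of criticality for $s\geq1$]\label{th:counter}
Let $1\le s<d$, $W=g_s$ and $V(x)=|x|^2$. Along a sequence $N\to\infty$, there are solutions to \eqref{eq:crit} with $m_i=1/N$ and $\sup_N\cH_N<\infty$ such that $\mu_N$ converges narrowly to a probability measure $\mu$ with the following properties:
\begin{enumerate}
\item $\cH(\mu)<\infty$;
\item $\mu$ is critical neither in the flux formulation nor in the vorticity formulation;
\item if $d\ge3$ and $s=d-2$, then $\nabla g_s*\mu\in L^2(\R^d)$ and $\mu$ is not critical in the weak velocity formulation.
\end{enumerate}
\end{theorem}

We call a solution to \eqref{eq:crit} \emph{stable} if the Hessian of $\cH_N$ with respect to the positions is positive semi-definite. Equivalently, $\delta^2\cH(\mu_N)[\varphi]\ge0$ for all $\varphi$. Local minimisers are stable.

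\begin{theorem}[Stable critical points]\label{th:stable}
Let $\mu$ be the limit of the empirical measures of stable solutions to \eqref{eq:crit}. Assume one of the following:
\begin{enumerate}
\item[(a)] \eqref{eq:dini} holds and $\mu$ is admissible;
\item[(b)] $d\ge2$, $W$ is of Riesz type $s\in[0,d)$, \eqref{eq:E} holds, and $s>\frac{d-4}{3}$;
\item[(c)] $d\ge2$, $W$ is of Riesz type $s\in[0,d)$, \eqref{eq:E} holds, and all charges are non-negative.
\end{enumerate}
Then $\mu$ is admissible, and
\[
\delta\cH(\mu)[\varphi]=0,\qquad\delta^2\cH(\mu)[\varphi]\ge0\qquad\text{for all }\varphi\in C_c^\infty(\R^d;\R^d).
\]
\end{theorem}

Case (b) contains the Coulomb interaction with signed charges in every dimension $d\ge2$. If $d\le6$, then $\frac{d-4}3<1$, so under \eqref{eq:E} cases (a) and (b) cover signed charges for all $0\le s<d$.

\subsection{Sketch of the proofs and organization of the paper}

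Section \ref{sec:prelim} contains two tools: an estimate for the interaction across a level set, and a defect measure.

Section \ref{sec:flux} proves Part A of Theorem \ref{th:main}. The idea of working on level sets that avoid concentrations comes from \cite{DM,SS,PR}. In \cite{SS,PR} these sets are found through capacity estimates for the electric potential. We use no potential. We project $|\mu_N|$ to the real line by the test function and apply the Hardy--Littlewood inequality there. At a typical level, the pairs of length at most $r$ that cross the level set have mass $O(r^2)$, and this leads to \eqref{eq:dini}. Parts B and C are derived in Section \ref{sec:forms}.

Section \ref{sec:counter} proves Theorem \ref{th:counter}. By symmetry, the particles can be kept on many low-dimensional sheets, along which near neighbours transmit a pressure that the limit measure does not record. For the Coulomb interaction in $\R^3$, the sheets are about $\log N$ coplanar rays.

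Section \ref{sec:stable} proves Theorem \ref{th:stable}. In cases (b) and (c), rapidly oscillating displacements impose a Legendre--Hadamard condition on the defect measure, and an average over rotations shows that the defect drops out of both variations. Stability is used in a similar spirit to remove defect measures of harmonic maps in \cite{LW}.

\subsection{Notation}

We write $|\mu|$ for the variation of $\mu$, $\mathcal L^1$ for the Lebesgue measure on $\R$, and $B_r(z)$ for an open ball. Narrow convergence is tested against bounded continuous functions. We fix a continuous $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and set
\[
\eta_r(z):=\eta(|z|/r),\qquad \kappa(r):=\int_0^r\rho\, k(\rho)\dd\rho .
\]
Subsequences are not relabelled.

\section{Preliminaries}\label{sec:prelim}

We use two standard facts about signed measures $\alpha_N\to\alpha$ and $\beta_N\to\beta$ that converge narrowly and have bounded, tight variations. First, $\alpha_N\otimes\beta_N\to\alpha\otimes\beta$ narrowly, by tightness and the Stone--Weierstrass theorem. Second, $\int f\dd|\alpha|\le\liminf_N\int f\dd|\alpha_N|$ for lower semicontinuous $f\ge0$. Applied to $\mu_N\otimes\mu_N$, the second fact shows that \eqref{eq:E} makes $\mu$ admissible.

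\subsection{Interaction across a level set}

For a finite signed measure $\alpha$ and a continuous $\zeta:\R^d\to\R$, let
\[
\cM_\zeta\alpha(t):=\sup_{\rho>0}\frac{|\alpha|(\{|\zeta-t|<\rho\})}{2\rho}.
\]
This is the centred maximal function of the image of $|\alpha|$ under $\zeta$. It is lower semicontinuous, and the Hardy--Littlewood inequality on $\R$ reads
\begin{equation}\label{eq:HL}
\mathcal L^1(\{\cM_\zeta\alpha>\lambda\})\le\frac{3|\alpha|(\R^d)}{\lambda},\qquad\lambda>0.
\end{equation}

\begin{lemma}\label{lem:slab}
Assume \eqref{eq:dini}. Let $\zeta$ be $1$-Lipschitz, let $U=\{\zeta>t\}$, and suppose that $\cM_\zeta\alpha(t)\le\lambda$. Then, for every $r>0$,
\[
\iint_{(U\times U^c)\cap\{|x-y|\le r\}}k(|x-y|)\dd|\alpha|(x)\dd|\alpha|(y)\le64\lambda^2\kappa(r).
\]
\end{lemma}

\begin{proof}
Put $r_j=2^{-j}r$. If $\zeta(x)>t\ge\zeta(y)$ and $|x-y|\le r_j$, then both $x$ and $y$ lie in $\{|\zeta-t|\le r_j\}$. This set has $|\alpha|$-measure at most $2\lambda r_j$. Since $k$ is non-increasing, the pairs with $r_{j+1}<|x-y|\le r_j$ contribute at most
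\[
4\lambda^2r_j^2k(r_{j+1})=64\lambda^2r_{j+2}^2k(r_{j+1})\le64\lambda^2\int_{r_{j+2}}^{r_{j+1}}\rho\,k(\rho)\dd\rho .
\]
It remains to sum over $j\ge0$.
\end{proof}

\subsection{The defect measure}

Diagonal defect measures appear in \cite{Sch95,PR}. The version below also records the direction of the colliding pairs. Set $a_0=1$ and $a_s=s$ for $s>0$. With $\omega=z/|z|$ we have
\begin{equation}\label{eq:derg}
\nabla g_s(z)=-a_s|z|^{-s-1}\omega,\qquad D^2g_s(z)=a_s|z|^{-s-2}\big((s+2)\,\omega\otimes\omega-\mathrm{Id}\big).
\end{equation}

\begin{lemma}\label{lem:defect}
Let $W$ be of Riesz type $s$, and consider solutions to \eqref{eq:crit} satisfying \eqref{eq:E}. Let $Z=\R^d\times\Sp\times[0,\infty)$, and identify $\{(y,\omega,\rho)\in Z:\rho>0\}$ with $\Delta^c$ through $x=y+\rho\omega$. Let
\[
\theta_N:=\one_{\Delta^c}|x-y|^{-s}\mu_N\otimes\mu_N,
\]
viewed as a measure on $Z$. Along a subsequence, $\theta_N$ converges against $C_c(Z)$ to a Radon measure $\theta$. Its restriction $\sigma$ to $\{\rho=0\}\simeq\R^d\times\Sp$ satisfies, for all $\varphi\in C_c^\infty(\R^d;\R^d)$,
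\begin{equation}\label{eq:def1}
\delta\cH(\mu)[\varphi]=\frac{a_s}2\int\omega\cdot D\varphi(y)\omega\dd\sigma(y,\omega).
\end{equation}
If the solutions are stable, then also
\begin{equation}\label{eq:def2}
\delta^2\cH(\mu)[\varphi]+\frac{a_s}2\int\Big((s+2)(\omega\cdot D\varphi(y)\omega)^2-|D\varphi(y)\omega|^2\Big)\dd\sigma(y,\omega)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:E}, the measures $|\theta_N|$ are uniformly bounded on compact subsets of $Z$, which gives the subsequence. On $\{\rho>0\}$ we have $\theta=|x-y|^{-s}\mu\otimes\mu$, because $\mu_N\otimes\mu_N\to\mu\otimes\mu$.

Multiply \eqref{eq:crit} by $m_i\varphi(x_i)$ and sum over $i$. Since $\nabla W$ is odd, we get $\delta\cH(\mu_N)[\varphi]=0$. In the stable case we also have $\delta^2\cH(\mu_N)[\varphi]\ge0$. In both expressions, split the kernel containing $g_s$ with the factors $\eta(\rho)$ and $1-\eta(\rho)$. The part with $1-\eta(\rho)$ and the kernel containing $F$ are bounded, continuous and zero on $\Delta$. Their integrals therefore converge, as does the term containing $V$.

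For the remaining part, note that
\[
\Psi(y,\omega,\rho):=\frac{\varphi(x)-\varphi(y)}{\rho}=\int_0^1D\varphi(y+\tau\rho\omega)\,\omega\dd\tau
\]
extends continuously to $Z$, with value $D\varphi(y)\omega$ at $\rho=0$. By \eqref{eq:derg}, the remaining parts of the two variations are the integrals against $\theta_N$ of
\[
-\frac{a_s}2\eta(\rho)\,\omega\cdot\Psi\qquad\text{and}\qquad\frac{a_s}2\eta(\rho)\big((s+2)(\omega\cdot\Psi)^2-|\Psi|^2\big).
\]
Both functions belong to $C_c(Z)$. We pass to the limit and split $\theta$ between $\{\rho>0\}$ and $\{\rho=0\}$.
\end{proof}

\section{Criticality condition in the flux formulation}\label{sec:flux}

\begin{proof}[Proof of Theorem \ref{th:main}, Part A]
Let $U$ be a bounded Borel set. Multiply \eqref{eq:crit} by $m_i$ and sum over the points $x_i\in U$. The pairs with both points in $U$ cancel, so
\begin{equation}\label{eq:fluxN}
\Phi_{\mu_N}(U)=0 .
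\end{equation}

\emph{Step 1: choice of the level.} After rescaling, we may assume that $\zeta$ is $1$-Lipschitz. By Fatou's lemma and \eqref{eq:HL}, for every $\lambda>0$,
\[
\mathcal L^1\big(\{\liminf_N\cM_\zeta\mu_N>\lambda\}\big)\le\liminf_N\mathcal L^1\big(\{\cM_\zeta\mu_N>\lambda\}\big)\le\frac3\lambda .
\]
Hence $\liminf_N\cM_\zeta\mu_N(t)<\infty$ for almost every $t>0$. Fix such a $t$ and let $U=\{\zeta>t\}$, which is bounded. Choose $\lambda<\infty$ and a subsequence, both depending on $t$, such that $\cM_\zeta\mu_N(t)\le\lambda$. The sets $\{|\zeta-t|<\rho\}$ are open, so lower semicontinuity gives $\cM_\zeta\mu(t)\le\lambda$ as well. By Lemma \ref{lem:slab} and \eqref{eq:k}, the integrals defining $\Phi_\mu(U)$ converge absolutely.

\emph{Step 2: passage to the limit.} The continuous function $\min(1,(\zeta-t)^+/\rho)$ differs from $\one_U$ only on $\{|\zeta-t|<\rho\}$. This set has measure at most $2\lambda\rho$ for $|\mu|$ and for every $|\mu_N|$. As $\rho$ is arbitrary, it follows that
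\[
\one_U\mu_N\to\one_U\mu\qquad\text{and}\qquad\one_{U^c}\mu_N\to\one_{U^c}\mu\qquad\text{narrowly}.
\]
In particular $\int_U\nabla V\dd\mu_N\to\int_U\nabla V\dd\mu$. For each $r>0$, the function $(1-\eta_r)\nabla W$ is bounded and continuous, so
\[
\iint_{U\times U^c}\big((1-\eta_r)\nabla W\big)(x-y)\dd\mu_N\dd\mu_N\to\iint_{U\times U^c}\big((1-\eta_r)\nabla W\big)(x-y)\dd\mu\dd\mu .
\]
By Lemma \ref{lem:slab}, the contribution of $\eta_r\nabla W$ is at most $64\lambda^2\kappa(r)$, both for $\mu_N$ and for $\mu$. With \eqref{eq:fluxN} we obtain $|\Phi_\mu(U)|\le128\lambda^2\kappa(r)$. By \eqref{eq:dini}, the right-hand side tends to $0$ as $r\to0$.
\end{proof}

\begin{remark}[Approximate equilibria and growth at infinity]
The proof uses only $\Phi_{\mu_N}(U)\to0$. It therefore applies when the left-hand sides $f_i$ of \eqref{eq:crit} merely satisfy $\sum_i|m_i||f_i|\to0$.

The boundedness of $\nabla W$ at infinity can be replaced in Theorem \ref{th:main} by
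\[
\lim_{L\to\infty}\sup_N\iint_{K\times\{|y|>L\}}|\nabla W(x-y)|\dd|\mu_N|\dd|\mu_N|=0\quad\text{for all compact }K.
\]
Indeed, $\mu$ inherits this property by lower semicontinuity, and one inserts a cut-off in $y$ in Step~2. When $\nabla F$ is unbounded, a condition of this kind is also needed to pass to the limit in the regular part in \cite[Proposition 3.4]{PR}.
\end{remark}

\section{Criticality conditions in the vorticity and velocity formulations}\label{sec:forms}

Parts B and C of Theorem \ref{th:main} follow from Part A and the next two propositions, which involve only the limit measure.

\begin{proposition}\label{prop:vort}
An admissible measure is critical in the flux formulation if and only if it is critical in the vorticity formulation.
\end{proposition}

\begin{proof}
Let $\zeta$ be Lipschitz with compact support, and let $U_t=\{\zeta>t\}$. Since
\[
\int_0^\infty|\one_{U_t}(x)-\one_{U_t}(y)|\dd t=|\zeta^+(x)-\zeta^+(y)|,
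\]
admissibility gives $\int_0^\infty\iint_{U_t\times U_t^c}|\nabla W(x-y)|\dd|\mu|\dd|\mu|\dd t<\infty$. For $b\in L^\infty(0,\infty)$ and $e\in\R^d$, the field $\varphi=e\int_0^\infty b(t)\one_{U_t}\dd t$ is Lipschitz with compact support. Fubini's theorem and the oddness of $\nabla W$ yield
\begin{equation}\label{eq:layer}
\delta\cH(\mu)[\varphi]=\int_0^\infty b(t)\,e\cdot\Phi_\mu(U_t)\dd t .
\end{equation}
If the flux formulation holds, the choice $b=1$ gives $\delta\cH(\mu)[e\zeta^+]=0$. Applying this to $\pm\zeta$ and using linearity, we obtain the vorticity formulation.

Conversely, the vorticity formulation extends to compactly supported Lipschitz fields by mollification and dominated convergence. Then \eqref{eq:layer} vanishes for all $b$ and $e$, so $\Phi_\mu(U_t)=0$ for almost every $t>0$.
\end{proof}

For the Coulomb kernel $g=g_{d-2}$, put $X_x:=\nabla g(\cdot-x)$. For $x\ne y$ we have
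\begin{equation}\label{eq:two}
\dive[X_x,X_y]=-c_d\nabla g(x-y)(\delta_x-\delta_y)\quad\text{in }\mathcal D'(\R^d).
\end{equation}
This follows from the identity $\dive[\nabla u,\nabla v]=\Delta u\nabla v+\Delta v\nabla u$, which applies because one of the two factors is smooth near any given point.

\begin{proposition}
Let $d=2$ and let $W=g_0+F$ be of Riesz type $0$. If $\mu$ is critical in the flux formulation, then it is critical in the weak velocity formulation.
\end{proposition}

\begin{proof}
\emph{Step 1: the exceptional sets.} Let $m=|\mu|(\R^2)$ and
\[
E_\delta:=\{z:\ |\mu|(B_r(z))>r/\delta\text{ for some }r>0\}.
\]
This set is open. By Vitali's covering lemma, it is covered by balls whose radii have sum at most $5\delta m$. Put
\[
J(z):=\int\frac{\dd|\mu|(y)}{|z-y|}\le m+\int_0^1\frac{|\mu|(B_r(z))}{r^2}\dd r .
\]
We have
\[
\int_{E_\delta^c}|\mu|(B_r(z))^2\dd z\le\frac r\delta\int_{\R^2}|\mu|(B_r(z))\dd z=\frac{\pi mr^3}{\delta}.
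\]
By Minkowski's inequality, $J\in L^2(K\setminus E_\delta)$ for compact $K$. Hence $T_\mu\in L^1(K\setminus E_\delta)$.

\emph{Step 2: the flux of $T_\mu$.} Let $\zeta\in C_c^\infty(\R^2)$ and $U_t=\{\zeta>t\}$. By Sard's theorem and the coarea formula, for almost every $t\in(0,\infty)\setminus\zeta(E_\delta)$ the set $U_t$ is smooth, $J\in L^2(\partial U_t)$ and $|\mu|(\partial U_t)=0$. Let $\nu=-\nabla\zeta/|\nabla\zeta|$ be the outer normal. For distinct $x,y\notin\partial U_t$, identity \eqref{eq:two} gives
\[
\int_{\partial U_t}[X_x,X_y]\nu=-2\pi\big(\one_{U_t}(x)-\one_{U_t}(y)\big)\nabla g_0(x-y).
\]
Letting $y\to x$ shows that the left-hand side vanishes when $x=y$. Since $J\in L^2(\partial U_t)$, we may integrate against $\mu\otimes\mu$ and use Fubini's theorem:
\[
\int_{\partial U_t}[\nabla g_0*\mu,\nabla g_0*\mu]\nu=-4\pi\iint_{U_t\times U_t^c}\nabla g_0(x-y)\dd\mu\dd\mu .
\]
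Next, test the equation for $R$ with $\int_0^{\zeta^+}b(t)\dd t$, where $b\in C_c^\infty(0,\infty)$. The coarea formula gives, for almost every $t>0$,
\[
\int_{\partial U_t}R\nu=4\pi\int_{U_t}(\nabla F*\mu+\nabla V)\dd\mu=4\pi\iint_{U_t\times U_t^c}\nabla F(x-y)\dd\mu\dd\mu+4\pi\int_{U_t}\nabla V\dd\mu,
\]
where we used that $\nabla F$ is odd. Thus $\int_{\partial U_t}T_\mu\nu=-4\pi\Phi_\mu(U_t)=0$ for almost every positive $t\notin\zeta(E_\delta)$. Negative levels are treated by replacing $\zeta$ with $-\zeta$. Integrating over $t\notin\zeta(E_\delta)$ with the coarea formula, we find $\int_{\R^2\setminus\zeta^{-1}(\zeta(E_\delta))}T_\mu\nabla\zeta\dd x=0$.
\end{proof}

\section{Loss of criticality}\label{sec:counter}

In this section we prove Theorem \ref{th:counter}. Let $\ell=\lfloor s\rfloor$, so that $1\le\ell\le s<\ell+1\le d$. Write $\R^d=\mathbb C\times\R^{\ell-1}\times\R^{d-\ell-1}$ and set
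\[
\Pi:=\R\times\R^{\ell-1}\times\{0\},\qquad \Pi_+:=(0,\infty)\times\R^{\ell-1}\times\{0\}.
\]
For a large integer $q$, let
\[
\Lambda_q:=\begin{cases}\log q&\text{if }s=\ell,\\ q^{s-\ell}&\text{if }s>\ell,\end{cases}\qquad M:=\lceil\Lambda_q\rceil,\qquad n:=q^\ell,\qquad N:=Mn .
\]
Since $s-\ell<1$, we have $2\le M\le q$ for large $q$. Let $A$ be the rotation of the factor $\mathbb C$ by the angle $2\pi/M$. We call a configuration \emph{symmetric} if it consists of the $N$ points
\[
A^ly_p,\qquad l\in\mathbb Z/M\mathbb Z,\quad p=1,\dots,n,
\]
with distinct $y_1,\dots,y_n\in \Pi_+$ and with all charges equal to $1/N$. Below, $c$ and $C$ denote positive constants depending only on $d$ and $s$.

The first lemma is an instance of the principle of symmetric criticality \cite{Palais}.

\begin{lemma}\label{lem:sym}
The energy $\cH_N$ attains its minimum among symmetric configurations, and every such minimiser solves \eqref{eq:crit}.
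\end{lemma}

\begin{proof}
All terms of $\cH_N$ are non-negative. The energy tends to infinity if two points $y_p$ collide or if one of them escapes to infinity. It also does so if some $y_p$ approaches the boundary of $\Pi_+$ in $\Pi$, since then $|y_p-Ay_p|\to0$. So a minimiser exists.

Let $f(x_i)$ be the left-hand side of \eqref{eq:crit} for this minimiser. If an orthogonal map $O$ preserves the configuration, then $f(Ox_i)=Of(x_i)$. This applies to $A$ and to the map $(z,w,w')\mapsto(\bar z,w,-w')$, whose fixed space is $\Pi$. Hence $f(y_p)\in\Pi$. For $v\in\Pi$, differentiation of the energy with respect to $y_p$ in the direction $v$ gives
\[
0=\frac1N\sum_lf(A^ly_p)\cdot A^lv=\frac MNf(y_p)\cdot v .
\]
Therefore $f(y_p)=0$, and $f$ vanishes at all $N$ points.
\end{proof}

\begin{lemma}\label{lem:upper}
The minimum in Lemma \ref{lem:sym} is at most a constant $C_0$ independent of $q$.
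\end{lemma}

\begin{proof}
Identify $\Pi$ with $\R^\ell$, and take as the points $y_p$ the grid $\Gamma=q^{-1}\mathbb Z^\ell\cap([1,2)\times[0,1)^{\ell-1})$. The term containing $V$ is bounded. By symmetry, it suffices to bound $\frac1N\sum_{x_j\ne y}|y-x_j|^{-s}$ for each $y\in\Gamma$.

The points of $\Gamma$ contribute at most
\[
\frac CN\,q^s\sum_{j=1}^qj^{\ell-1-s}\le\frac{Cn\Lambda_q}{N}\le C .
\]
The other points have the form $A^ly'$ with $y'\in\Gamma$ and $0<|l|\le M/2$. If $u,u'\ge1$ are the first coordinates of $y$ and $y'$, then
\[
|y-A^ly'|^2=|y-y'|^2+4uu'\sin^2(\pi l/M)\ge|y-y'|^2+(4l/M)^2 .
\]
None of these points lies within distance $\rho$ of $y$ if $\rho<4/M$. If $\rho\ge4/M$, then $q\rho\ge1$, and at most $M\rho(3q\rho)^\ell=3^\ell N\rho^{\ell+1}$ of them do. Their contribution is therefore at most
\[
s\int_0^\infty\min(1,3^\ell\rho^{\ell+1})\,\rho^{-s-1}\dd\rho,
\]
which is finite because $0<s<\ell+1$.
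\end{proof}

Next we show that a fixed amount of energy is carried by arbitrarily close pairs. The counting argument is of the kind used for lower bounds on hypersingular Riesz energies, cf.\ \cite{KS}.

\begin{lemma}\label{lem:lower}
There are a compact set $Q$ and a constant $c_0>0$ such that, for every $r>0$, the minimisers of Lemma \ref{lem:sym} satisfy
\[
\liminf_{q\to\infty}\iint_{\{y\in Q,\ 0<|x-y|\le r\}}|x-y|^{-s}\dd\mu_N\dd\mu_N\ge c_0 .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the closed ball of radius $D=\sqrt{2C_0}$ centred at $0$. Lemma \ref{lem:upper} gives $\frac1n\sum_p|y_p|^2\le C_0$, so at least $n/2$ of the points $y_p$ lie in $Q$. They are contained in a cube of $\Pi$ of side $2D$. Partition this cube into $2^{j\ell}$ equal cubes, each of diameter $r_j=2D\sqrt\ell\,2^{-j}$.

Let $n_j$ be the number of ordered pairs of distinct points $y_p,y_{p'}\in Q$ with $|y_p-y_{p'}|\le r_j$. Counting only pairs in a common small cube and using the Cauchy--Schwarz inequality, we get
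\[
n_j\ge\frac{n^2}{4}2^{-j\ell}-n\ge\frac{n^2}{8}2^{-j\ell}\qquad\text{for }0\leq j\le j_q:=\lfloor\log_2(q/8)\rfloor .
\]
Fix $j_0\geq0$ with $r_{j_0}\le r$. Since $s\ge1$, we have $\sum_{j:\,r_j\ge\rho}r_j^{-s}\le2\rho^{-s}$ for every $\rho>0$. We keep only the pairs lying in a common sheet $A^l\Pi_+$. As there are $M$ sheets, the integral in the statement is at least
\[
\frac{M}{2N^2}\sum_{j=j_0}^{j_q}r_j^{-s}n_j\ge\frac cM\sum_{j=j_0}^{j_q}2^{j(s-\ell)} .
\]
If $s=\ell$, the last sum equals $j_q-j_0+1$, which is asymptotic to $\Lambda_q/\log2$. If $s>\ell$, its last term is at least $(q/16)^{s-\ell}\ge\Lambda_q/16$. Since $M/\Lambda_q\to1$, the lower limit is bounded below by a positive constant independent of $j_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Consider the minimisers of Lemma \ref{lem:sym}. By Lemma \ref{lem:upper}, their second moments are bounded and \eqref{eq:E} holds. Along a subsequence, $\mu_N$ converges narrowly to a probability measure $\mu$. For every $L>0$,
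\[
\frac12\iint\min(g_s(x-y),L)\dd\mu_N\dd\mu_N+\int\min(V,L)\dd\mu_N\le C_0+\frac L{2N}.
\]
Letting $N\to\infty$ and then $L\to\infty$ gives $\cH(\mu)\le C_0$, which proves (1). In particular $\mu\otimes\mu(\Delta)=0$.

Apply Lemma \ref{lem:defect}. The measures $\theta_N$ are non-negative with mass at most $2C_0$, hence so is $\sigma$. The set $Q\times\Sp\times[0,r]$ is compact, so by Lemma \ref{lem:lower} it has $\theta$-measure at least $c_0$. Letting $r\to0$ gives $\sigma(Q\times\Sp)\ge c_0$.

Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and let $\varphi_L(x)=\chi(x/L)x$. The matrices $D\varphi_L$ are uniformly bounded and converge pointwise to $\mathrm{Id}$. By \eqref{eq:def1} and dominated convergence,
\[
\lim_{L\to\infty}\delta\cH(\mu)[\varphi_L]=\frac s2\,\sigma(\R^d\times\Sp)>0 .
\]
Thus the vorticity formulation fails, and so does the flux formulation by Proposition \ref{prop:vort}. This proves (2).

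Finally, let $d\ge3$ and $g=g_{d-2}$. By scaling, $\int|X_x||X_y|\dd z=C|x-y|^{2-d}$. Hence (1) implies $|\nabla g|*\mu\in L^2(\R^d)$, and $T_\mu\in L^1_\loc$. Integrating \eqref{eq:two} against $\mu\otimes\mu$, we obtain
\[
\int T_\mu:D\varphi\dd x=2c_d\,\delta\cH(\mu)[\varphi]\qquad\text{for all }\varphi\in C_c^\infty(\R^d;\R^d).
\]
So $\dive T_\mu\ne0$ in $\mathcal D'$. A locally integrable vector field that is divergence-free in finite part is divergence-free in $\mathcal D'$ \cite[Proposition 2.7]{PR}. This proves (3).
\end{proof}

\section{Mean-field limit of stable critical points}\label{sec:stable}

We first treat the kernels of Theorem \ref{th:main}. As in the concentration-cancellation method of \cite{DM}, we modify the test field so that it does not see the concentrations.

\begin{proof}[Proof of Theorem \ref{th:stable} in case {\rm(a)}]
The first variation vanishes by Theorem \ref{th:main}. Let $\varphi\in C_c^\infty(\R^d;\R^d)$. By homogeneity, we may assume that each component $\varphi^b$ is $1$-Lipschitz and bounded by $1$. For $\lambda>0$ define
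\[
G_N^b:=\{t\in\R:\ \cM_{\varphi^b}\mu_N(t)\le\lambda\},\qquad\psi_N^b(x):=\int_0^{\varphi^b(x)}\one_{G_N^b}(t)\dd t .
\]
The function $\psi_N^b$ is $1$-Lipschitz and supported in $\supp\varphi$. By \eqref{eq:HL}, $\|\psi_N^b-\varphi^b\|_\infty\le3/\lambda$. Moreover,
\[
|\psi_N^b(x)-\psi_N^b(y)|=\int_{G_N^b\cap[-1,1]}\big|\one_{\{\varphi^b>t\}}(x)-\one_{\{\varphi^b>t\}}(y)\big|\dd t .
\]
For $0<|x-y|\le1$, assumption \eqref{eq:k2} gives
\[
|D^2W(x-y)|\,|\psi_N(x)-\psi_N(y)|^2\le k(|x-y|)\sum_{b=1}^d|\psi_N^b(x)-\psi_N^b(y)| .
\]
We apply Lemma \ref{lem:slab} at each level $t\in G_N^b\cap[-1,1]$ and obtain, for $r\le1$,
\begin{equation}\label{eq:near}
\iint_{\{0<|x-y|\le r\}}|D^2W(x-y)|\,|\psi_N(x)-\psi_N(y)|^2\dd|\mu_N|\dd|\mu_N|\le256\,d\,\lambda^2\kappa(r).
\end{equation}

By the Arzel\`a--Ascoli theorem, a subsequence of $\psi_N$ converges uniformly to a field $\psi_\lambda$. Its components are $1$-Lipschitz, supported in $\supp\varphi$, and within $3/\lambda$ of those of $\varphi$. In $\delta^2\cH(\mu_N)[\psi_N]$, the terms containing $(1-\eta_r)D^2W$ and $D^2V$ converge to the corresponding terms of $\delta^2\cH(\mu)[\psi_\lambda]$. The terms containing $\eta_rD^2W$ tend to $0$ as $r\to0$. For $\mu_N$ this holds uniformly in $N$ by \eqref{eq:near}, and for $\mu$ it holds by admissibility. Hence
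\[
\delta^2\cH(\mu)[\psi_\lambda]=\lim_N\delta^2\cH(\mu_N)[\psi_N]\ge0 .
\]
Since $\mu$ is admissible, dominated convergence as $\lambda\to\infty$ gives $\delta^2\cH(\mu)[\varphi]\ge0$.
\end{proof}

In the remaining cases, stability is needed even for the first-order condition, as Theorem~\ref{th:counter} shows.

\begin{proof}[Proof of Theorem \ref{th:stable} in cases {\rm(b)} and {\rm(c)}]
The measure $\mu$ is admissible by \eqref{eq:E}. Let $\sigma$ be given by Lemma \ref{lem:defect}. We show that the integrals against $\sigma$ in \eqref{eq:def1} and \eqref{eq:def2} vanish.

\emph{Step 1: oscillating displacements.} Fix $\chi\in C_c^\infty(\R^d)$. For unit vectors $e,\xi$, put
\[
P(e,\xi):=\int\chi(y)^2(\xi\cdot\omega)^2\big((s+2)(e\cdot\omega)^2-1\big)\dd\sigma(y,\omega).
\]
Consider the fields
\[
\varphi_{1,\e}(x)=\e\chi(x)\cos(\xi\cdot x/\e)\,e,\qquad\varphi_{2,\e}(x)=\e\chi(x)\sin(\xi\cdot x/\e)\,e .
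\]
They are supported in $\supp\chi$, are uniformly Lipschitz, and tend to $0$ uniformly as $\e\to0$. By admissibility and dominated convergence, $\delta^2\cH(\mu)[\varphi_{i,\e}]\to0$. On the other hand, uniformly in $y$ and $\omega$,
\begin{align*}
D\varphi_{1,\e}(y)\omega&=-\chi(y)\sin(\xi\cdot y/\e)(\xi\cdot\omega)e+O(\e),\\
D\varphi_{2,\e}(y)\omega&=\chi(y)\cos(\xi\cdot y/\e)(\xi\cdot\omega)e+O(\e).
\end{align*}
We add the inequalities \eqref{eq:def2} for the two fields and let $\e\to0$. This gives
\begin{equation}\label{eq:LH}
P(e,\xi)\ge0\qquad\text{for all }e,\xi\in\Sp .
\end{equation}

\emph{Step 2: averaging over rotations.} The averages of $(\xi\cdot\omega)^2$ and $(\xi\cdot\omega)^2(e\cdot\omega)^2$ over $\omega\in\Sp$ are $\frac1d$ and $\frac{1+2(e\cdot\xi)^2}{d(d+2)}$. Let $\gamma:=\int\chi^2\dd\sigma$. Integration against the Haar probability measure of $O(d)$ yields
\begin{equation}\label{eq:avg}
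0\le\int_{O(d)}P(Oe,O\xi)\dd O=\frac{s-d+2(s+2)(e\cdot\xi)^2}{d(d+2)}\,\gamma .
\end{equation}
Since $d\ge2$, we can take $e\perp\xi$. As $s<d$, this gives $\gamma\le0$. In case (c) we have $\sigma\ge0$, so $\gamma=0$. In case (b), the choice $e=\xi$ gives $(3s+4-d)\gamma\ge0$, and again $\gamma=0$.

Thus the average in \eqref{eq:avg} is zero for all $e,\xi$. Its integrand is continuous and, by \eqref{eq:LH}, non-negative. Therefore $P\equiv0$.

\emph{Step 3: vanishing of the moments.} We have shown that, for all unit vectors $e,\xi$,
\[
(s+2)\int\chi^2(\xi\cdot\omega)^2(e\cdot\omega)^2\dd\sigma=\int\chi^2(\xi\cdot\omega)^2\dd\sigma .
\]
The left-hand side is symmetric in $e$ and $\xi$, so the right-hand side does not depend on $\xi$. Summing over an orthonormal basis shows that it equals $\gamma/d=0$. Taking $e=\xi$, we also get $\int\chi^2(\xi\cdot\omega)^4\dd\sigma=0$.

The $j$-th powers of linear forms span the homogeneous polynomials of degree $j$. Also, every $f\in C_c^\infty(\R^d)$ equals $\frac14\big((f+\chi_0)^2-(f-\chi_0)^2\big)$, where $\chi_0\in C_c^\infty(\R^d)$ is $1$ on $\supp f$. Since $\chi$ was arbitrary, it follows that
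\[
\int f(y)\,p(\omega)\dd\sigma(y,\omega)=0
\]
for all $f\in C_c^\infty(\R^d)$ and all homogeneous polynomials $p$ of degree $2$ or $4$. The integrands in \eqref{eq:def1} and \eqref{eq:def2} are finite sums of such products, which completes the proof.
\end{proof}

\section{Conclusion}

On the Riesz scale, the passage to the limit in the equilibrium equations depends only on the strength of the singularity. It holds for $s<1$ in every dimension and for all signs, and it fails for $1\le s<d$ even for identical charges. The restriction to the plane in \cite{PR} is therefore necessary for Coulomb interactions, since $d-2<1$ only when $d=2$. For stable Coulomb equilibria the restriction disappears.

One case is not decided here: stable equilibria with charges of both signs when $d\ge7$ and $1\le s\le\frac{d-4}3$. In that range the coefficient of $\gamma$ in \eqref{eq:avg} is never positive, and our argument does not exclude a defect of negative total mass.

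\end{document}
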